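\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathsf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\tilde d}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\title{Optimal Mask Complexity for Uniform and Stable Low-Rank Recovery from Coded Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
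\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, how many coded diffraction patterns are needed to
recover all $n\times n$ Hermitian matrices of rank $r$ stably. Let $\A$ be the
lifted operator generated by $L$ masks from the standard random model. For every
$1\le r\le n$, if $L\gtrsim r\log(en/r)$, then with probability $1-e^{-cL}$,
\[
 \|H\|_F\lesssim\frac{\|\A(H)\|_1}{nL}
 \qquad\text{whenever }\|H\|_*\le\sqrt r\,\|H\|_F .
\]
No bounded masks, random or designed, achieve this with $L$ of smaller order.
One draw of the masks therefore allows convex programs to recover every
rank-$r$ matrix, with the same dependence on noise and model error as for
Gaussian measurements. A factorized Poisson loss has a benign landscape on the
same event. The case $r=1$ answers a question of Huang and Li on uniform
recovery and a question of Cai, Jin, Wu, and Xia on dimension-free stability.
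The proof flips a small fraction of the mask signs and bounds, scale by scale,
the information that an approximate null vector carries about the flips.
\end{abstract}

\section{Introduction}

In coded diffraction imaging, a signal $x\in\C^n$ is multiplied by $L$ known
masks and the Fourier intensities of each product are recorded. The resulting
$m=nL$ numbers are linear in $xx^*$. With partially coherent light, or with a
mixture of object states, $xx^*$ is replaced by a positive semidefinite (PSD)
matrix whose rank is the number of modes~\cite{TM}. The same model describes a
mixed quantum state that is filtered diagonally and measured in the Fourier
basis. In each case one observes
\begin{equation}\label{eq:model}
 y=\A(X_\star)+e
\end{equation}
and wants to recover a matrix $X_\star$ of low, or approximately low, rank.

For independent Gaussian measurement vectors the problem is well understood.
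With $m\asymp nr$, convex programs recover all rank-$r$ matrices from a single
draw, and the stability constant does not depend on the
dimension~\cite{CL,KRT,KKRT}. These proofs use independence of the
measurements. In a coded diffraction pattern (CDP), all $n$ measurements share
one mask.

The theory for random masks has concentrated on one rank-one signal that is
fixed before the masks are drawn. Exact recovery was proved with $O(\log^4n)$
masks in~\cite{CLS}, with $O(\log^2n)$ in~\cite{GKK}, and with the optimal
$O(\log n)$ by Huang and Li~\cite{HL}, who leave uniform recovery open.
Specially designed masks give noiseless rank-one recovery by
polarization~\cite{BCM}. The closest work to this paper is that of Cai, Jin, Wu,
and Xia~\cite{CJWX}. For a fixed signal and $L\asymp\log n$, they prove
stability with a loss of $\log^2n$, and they ask whether the loss can be
removed. Table~\ref{tab} summarizes these results.

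\begin{table}[t]
\centering
\caption{Guarantees for convex recovery.}\label{tab}
\begin{tabular}{lllll}
\toprule
Reference&Model&Targets&Complexity&Frobenius error\\
\midrule
\cite{KRT,KKRT}&Gaussian&all, rank $r$&$m=O(nr)$&$\|e\|_2/\sqrt m$\\
\cite{CLS}&CDP&fixed, rank 1&$L=O(\log^4n)$&noiseless\\
\cite{GKK}&CDP&fixed, rank 1&$L=O(\log^2n)$&noiseless\\
\cite{HL}&CDP&fixed, rank 1&$L=O(\log n)$&noiseless\\
\cite{CJWX}&CDP&fixed, rank 1&$L=O(\log n)$&$\log^2(2n)\|e\|_2/\sqrt m$\\
\midrule
This work&CDP&all, rank $r$&$L=\Theta(r\log(en/r))$&$\|e\|_1/m\le\|e\|_2/\sqrt m$\\
\bottomrule
\end{tabular}
\end{table}

We settle both questions and find the optimal number of masks at every rank.
\begin{itemize}
\item \emph{Uniform lower isometry.} With $O(r\log(en/r))$ random masks, $\A$
has a dimension-free $\ell_1$ lower bound on all matrices of effective rank $r$
(Theorem~\ref{thm:main}).
\item \emph{Optimality.} Every family of bounded masks needs this many
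(Theorem~\ref{thm:lower}).
\item \emph{Stable convex recovery.} Convex programs have error
$O(\|e\|_1/m)$ for all rank-$r$ targets at once (Corollary~\ref{cor:convex}).
\item \emph{Benign landscape.} For all well-conditioned rank-$r$ targets, a
Poisson loss is benign at factor width $O(r)$ (Corollary~\ref{cor:land}).
\end{itemize}

Several existing ideas enter the proof. Cherapanamjeri and Nelson~\cite{CN}
obtain uniform estimates for randomized Hadamard transforms by separating
coordinates according to size. Sequential couplings controlled by entropy go
back to Marton~\cite{Mar} and Talagrand~\cite{Tal}, and mutual information is
chained across scales in~\cite{AAV}. Section~\ref{sec:desc} is a sequential
version of the link between Gaussian width and Bayesian estimation studied
in~\cite{PZ,Zad}. Differentiation by biased sign flips is in the spirit
of~\cite{IHV}, and Section~\ref{sec:large} uses PAC-Bayesian smoothing as
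in~\cite{Oli}.

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:results} states
the results. Section~\ref{sec:proof} derives the lower isometry from two
propositions, which are proved in Sections~\ref{sec:flat} and~\ref{sec:desc}.
Section~\ref{sec:lower} proves optimality, Section~\ref{sec:land} treats the
landscape, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coded Diffraction Model}
Coordinates are indexed by a finite abelian group $G$ of order $n\ge2$, which
covers signals and images in any dimension. Its characters are $f_k\in\C^G$,
$k\in\widehat G$, with $f_{k+h}=f_kf_h$. For masks $d_1,\dots,d_L\in\C^G$, put
\[
 a_{\ell k}=\diag(d_\ell)f_k,\qquad
 \A(H)_{\ell k}=a_{\ell k}^*Ha_{\ell k},\qquad m=nL.
\]
We use the mask model of~\cite{CLS,HL,CJWX}.

\begin{assumption}\label{ass}
The entries $d_{\ell j}$ are independent copies of a symmetric complex variable
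$d_0$ with $\E d_0^2=0$, $\E|d_0|^2=1$, $\E|d_0|^4=2$, and $|d_0|\le M$.
\end{assumption}

\subsection{Notation}
Constants $C,c>0$ depend only on $M$. Constants $C_\eta$ may also depend on a
parameter $\eta$. The nuclear and Schatten norms are $\|\cdot\|_*$ and
$\|\cdot\|_{S_p}$. We write $\sigma_r(X)$ for the sum of all but the $r$ largest
singular values, $H^\circ$ for the off-diagonal part of $H$, and $X\one_\Omega$
for $X$ with the entries outside $\Omega$ set to zero.

The symbol $\avg$ denotes a uniform average. For real arrays indexed by
$(\ell,k)$, let $\|z\|_{L^p}^p=\avg|z_{\ell k}|^p$ and
$\langle z,z'\rangle=\avg z_{\ell k}z'_{\ell k}$. The symbol $\Eb$ denotes
expectation combined with averaging over the free indices $\ell$ and $k$.
Mutual information is denoted by $\mathrm I$. Finally,
\[
 \rho=r\log(en/r)\ge\log(en),\qquad
 \K=\{H=H^*:\ \|H\|_F\le1,\ \|H\|_*\le\sqrt r\}.
\]

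\section{Main Results}\label{sec:results}

\subsection{Uniform Lower Isometry}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let $1\le r\le n$ be an integer and
$L\ge Cr\log(en/r)$. With probability at least $1-e^{-cL}$, every Hermitian $H$
with $\|H\|_*\le\sqrt r\|H\|_F$ satisfies
\[
 \frac1m\|\A(H)\|_1\ge c\|H\|_F .
\]
\end{theorem}

The failure probability has the right form. If $\PP(d_0=0)=1/2$, a given
coordinate is erased by all masks with probability $2^{-L}$. The number of
masks cannot be improved by any other bounded design.

\begin{theorem}\label{thm:lower}
Let $d_1,\dots,d_L$ be arbitrary masks with entries bounded by $M$. Suppose that
$m^{-1/2}\|\A(X-X')\|_2\ge\alpha\|X-X'\|_F$ for some $\alpha>0$ and all PSD
$X,X'$ of rank at most $r$. Then, for an absolute constant $c>0$,
\[
 L\ge\frac{c\,r\log(en/r)}{\log(2+16M^2/\alpha)} .
\]
\end{theorem}

The hypothesis holds whenever some decoder recovers all such matrices with
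error at most $\|e\|_2/(\alpha\sqrt m)$. Thus the factor $\log(en/r)$, which is
absent for Gaussian measurements, is unavoidable for bounded masks.

\subsection{Stable Recovery of Convex Programs}

\begin{corollary}\label{cor:convex}
If $L\ge Cr\log(en/r)$, the following holds with probability at least
$1-e^{-cL}$. For all Hermitian $X,X_\star$ such that either both are PSD or
$\|X\|_*\le\|X_\star\|_*$,
\begin{equation}\label{eq:stable}
 \|X-X_\star\|_F\le\frac Cm\|\A(X-X_\star)\|_1+\frac{\sigma_r(X_\star)}{\sqrt r}.
\end{equation}
In particular, for all $X_\star\succeq0$, all $e$ in~\eqref{eq:model}, and
$p\in\{1,2\}$, any minimizer of $\|\A(X)-y\|_p$ over $X\succeq0$ has error at
most $Cm^{-1/p}\|e\|_p+\sigma_r(X_\star)/\sqrt r$.
\end{corollary}

\begin{proof}
We intersect the event of Theorem~\ref{thm:main} at rank $\min(n,64r)$ with
\begin{equation}\label{eq:Sigma}
 \tfrac12I\preceq\Sigma:=\avg_{\ell,k}a_{\ell k}a_{\ell k}^*
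 =\avg_\ell\diag(|d_\ell|^2)\preceq\tfrac32I,
\end{equation}
which fails with probability at most $2ne^{-cL}$ by Hoeffding's inequality.
Write $H=X-X_\star=H_+-H_-$. In the PSD case $-H\preceq X_\star$, so
$\tr H_-\le\sqrt r\|H\|_F+\sigma_r(X_\star)$. Pairing $H$ with $\Sigma$ gives
$\tr H_+\le2\|\A(H)\|_{L^1}+3\tr H_-$. Hence
\[
 \|H\|_*\le2\|\A(H)\|_{L^1}+4\sqrt r\|H\|_F+4\sigma_r(X_\star).
\]
If $\|X\|_*\le\|X_\star\|_*$, the same bound follows from Mirsky's inequality
$\|X\|_*\ge\sum_i|s_i(X_\star)-s_i(H)|$ for singular values. When
$\|H\|_*>8\sqrt r\|H\|_F$, this bound gives~\eqref{eq:stable}. Otherwise
Theorem~\ref{thm:main} does. A minimizer satisfies $\|\A(H)\|_p\le2\|e\|_p$.
\end{proof}

For $r=1$, Corollary~\ref{cor:convex} removes the logarithmic loss
in~\cite{CJWX} and holds for all signals simultaneously.

\subsection{Application to Overparameterized Optimization}
For $y=\A(X_\star)$, a background level $\theta>0$, and $V\in\C^{n\times p}$,
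consider the smooth Poisson loss
\[
 \Psi(V)=\avg_{\ell,k}\Bigl[\|V^*a_{\ell k}\|_2^2
 -(y_{\ell k}+\theta)\log\bigl(\|V^*a_{\ell k}\|_2^2+\theta\bigr)\Bigr].
\]

\begin{corollary}\label{cor:land}
On the event constructed in Corollary~\ref{cor:convex}, let $X_\star\succeq0$
be any nonzero matrix of rank at most $r$, with smallest positive eigenvalue
$\lambda$. If $0<\theta\le\tr X_\star$ and $p\ge C\tr(X_\star)/\lambda$, then
every second-order critical point of $\Psi$ satisfies $VV^*=X_\star$.
\end{corollary}

\section{Proof of the Uniform Lower Isometry Theorem}\label{sec:proof}

\subsection{Proof Overview}
Suppose that the masks $d$ admit a unit matrix $H\in\K$ with $\A(H)\approx0$.
Flip a small random fraction of their signs, obtaining masks $d'$ and an
operator $\A'$. Then $\A'(H)$ is approximately a Jacobian matrix applied to the
flips. By symmetry, $d'$ is independent of the flips. If the Jacobian could be
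computed from $d'$ alone, matrix concentration would show that such a vector is
too random to lie in $\A'(\K)$.

The Jacobian also depends on $H$, and so it carries information about the
flips. We split it into levels $s$ with singular values at most of order
$2^{-s/2}$. Revealing $\mathrm I_s$ nats moves a Gaussian vector by
$O(\sqrt{\mathrm I_s})$ in transport distance. If the first $s$ levels can be
described with $\mathrm I_s$ nats, the dependence therefore causes a squared
error of order $L^{-1}\sum_s2^{-s}\mathrm I_s$ per mask.
Proposition~\ref{prop:flat} controls the singular values, and
Proposition~\ref{prop:desc} gives a description with
$\sum_s2^{-s}\mathrm I_s\lesssim\rho$.

\subsection{Two Probabilistic Tools}

\begin{lemma}\label{lem:mart}
Let $(\xi_\nu)$ be a finite adapted sequence, each term conditionally Rademacher
or standard Gaussian given the past. Let $A_\nu$ be predictable Hermitian
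$p\times p$ matrices with $\sum A_\nu^2\preceq v^2I$ almost surely, and let
$Y=\sum\xi_\nu A_\nu$. Then $\PP(\|Y\|_\op>x)\le2pe^{-x^2/2v^2}$. If $p=n$, then
\[
 \E\sup_{H\in\K}|\tr(YH)|\le Cv\sqrt\rho .
\]
\end{lemma}

\begin{proof}
Conditionally on the past,
$\log\E e^{\lambda\xi_\nu A_\nu}\preceq\lambda^2A_\nu^2/2$. By Lieb's theorem,
$\tr\exp(\lambda\sum\xi_\nu A_\nu-\frac{\lambda^2}2\sum A_\nu^2)$ is a
supermartingale~\cite{Tro}. Thus $\E\tr e^{\lambda Y}\le pe^{\lambda^2v^2/2}$,
and the expected number of eigenvalues with $|\lambda_i(Y)|>x$ is at most
$2pe^{-x^2/2v^2}$. For $p=n$ and $x^2=2v^2\log(en/r)$, integration gives
$\E\sum_i(|\lambda_i(Y)|-x)_+^2\le4v^2r$. Finally,
$|\tr(YH)|\le x\sqrt r+(\sum_i(|\lambda_i(Y)|-x)_+^2)^{1/2}$ for $H\in\K$.
\end{proof}

\begin{lemma}[Sequential coupling]\label{lem:couple}
Let $\gamma$ be a real random vector and
$\mathcal M_0\subset\dots\subset\mathcal M_S$ be $\sigma$-fields with
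\[
 D_s:=\E\,\mathrm{KL}\bigl(\mathrm{law}(\gamma\mid\mathcal M_s)\,\big\|\,N(0,I)\bigr)<\infty .
\]
Let $\Pi_s$ be $\mathcal M_s$-measurable orthogonal projections with mutually
orthogonal ranges, and put
$\mathcal F_s=\mathcal M_s\vee\sigma(\Pi_{s'}\gamma:s'<s)$. There are vectors
$\tilde\gamma_s$, measurable with respect to
$\mathcal F_s\vee\sigma(\Pi_s\gamma)$, such that $\tilde\gamma_s\sim N(0,\Pi_s)$
given $\mathcal F_s$ and $\E\|\Pi_s\gamma-\tilde\gamma_s\|_2^2\le2D_s$.
\end{lemma}

\begin{proof}
By the chain rule, the expected divergence of
$\mathrm{law}(\Pi_s\gamma\mid\mathcal F_s)$ from $N(0,\Pi_s)$ is at most $D_s$.
Talagrand~\cite{Tal} showed that the triangular transport between a standard
Gaussian and a law with divergence $D$ from it has quadratic cost at most $2D$.
Apply this map conditionally on $\mathcal F_s$.
\end{proof}

In both applications, $\gamma$ is standard Gaussian and independent of a
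variable $\omega$ before we condition on an event of probability at least
$e^{-\eps L}$. Conditioning creates divergence at most $\eps L$. For
$\mathcal M_s=\sigma(\omega,\mu_{\le s})$, the chain rule then gives
\begin{equation}\label{eq:Ds}
 D_s\le\eps L+\mathrm I(\gamma;\mu_{\le s}\mid\omega).
\end{equation}

\subsection{Reduction and Decomposition into Levels}\label{sec:levels}
Let $\mathcal E$ be the event that, for all $j\in G$ and $t\ne0$,
\begin{equation}\label{eq:E}
 \avg_\ell|d_{\ell j}|^2|d_{\ell,j+t}|^2\ge\tfrac12,\qquad
 \Bigl|\avg_\ell\bar d_{\ell j}^{\,2}d_{\ell,j+t}d_{\ell,j-t}\Bigr|\le\tfrac1{32}.
\end{equation}
The two averages have means $1$ and $0$, also when $t=-t$. Hence
$\PP(\mathcal E^c)\le Cn^2e^{-cL}$. The main task is the following estimate.

\begin{proposition}\label{prop:off}
There are $\eps,c_0>0$, depending only on $M$, with the following property.
Suppose that $\rho\le\eps L$. Let $\mathcal B\subset\mathcal E$ be an event
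determined by the masks, with $\PP(\mathcal B)\ge e^{-\eps L}$. Let
$H=H(d)\in\K$ be measurable, with $\|H^\circ\|_F\ge1/2$ on $\mathcal B$. Then
$\E[\|\A(H^\circ)\|_{L^1}\mid\mathcal B]\ge c_0$.
\end{proposition}

Throughout its proof, including Sections~\ref{sec:flat} and~\ref{sec:desc},
\emph{all probabilities and informations are conditional on $\mathcal B$}.
We fix a small $\eta\in(0,1)$ and take $\eps$ sufficiently small in terms of $M$
and $\eta$. Separate auxiliary constructions use conditionally independent
randomness given the masks.

\emph{A discrete low-rank approximation.}
Let $R=\min(n,\lceil r/\eta^2\rceil)$, so that $R\log(en/R)\le C_\eta\rho$. Let
$V\in\C^{n\times R}$ contain orthonormal eigenvectors for the $R$ eigenvalues
$\lambda_1,\dots,\lambda_R$ of $H$ that are largest in modulus. Put $U=HV$. Then
$\|H-UV^*\|_F\le\eta$.

Round the real and imaginary parts of $V$, independently and without bias, to
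the grid $\eta n^{-1/2}\mathbb Z$. The error $E$ satisfies
$\E\|E\|_\op\le C\eta$ and $\E\|UE^*\|_F^2\le2\eta^2$. We can therefore choose a
rounding $V'$, as a function of $H$, for which $H'=UV'^*$ satisfies
\begin{equation}\label{eq:approx}
 \|H-H'\|_F\le C\eta,\quad H'_{ji}=u_j^*v_i,\quad
 \sum_j\|u_j\|_2^2\le1,\quad\sum_iv_iv_i^*\preceq CI_R .
\end{equation}
Here $u_j^*$ and $v_i^*$ are the rows of $U$ and $V'$. Each $v_i$ is a grid
point of norm at most $3$. By volume comparison there are at most
$(Cn/(\eta^2R))^R\le e^{C_\eta\rho}$ such points.

\emph{Levels.} Give each index and each cyclic diagonal a weight:
\[
 w_j=\frac1n+\|u_j\|_2^2+\sum_i|H'_{ij}|^2,\qquad
 \tau_t=\frac1n+\sum_j|H'_{j,j+t}|^2 .
\]
Both families sum to at most a constant $C_0\ge1$. For
$0\le s\le S=\lfloor\log_2(C_0n)\rfloor$, let $I_s$ and $\Gamma_s$ consist of
the $j$ and $t$, respectively, whose weights lie in $(2^{-s-1}C_0,2^{-s}C_0]$.
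Subscripts such as $\le s$ denote unions. With
$q_s=|I_{\le s}|+|\Gamma_{\le s}|$, we have
\begin{equation}\label{eq:q}
 \sum_s2^{-s}q_s\le8 .
\end{equation}
Define $\Omega_s$ as the union of the two \emph{blocks}
\begin{equation}\label{eq:blocks}
 \{(j,i):j\in I_s,\ i\in I_{\le s},\ i-j\in\Gamma_{>s}\},\qquad
 \{(j,i):j\in I_{\ge s},\ i-j\in\Gamma_s\}.
\end{equation}
All these blocks are disjoint. Their union contains $(j,i)$ whenever the level
of $i$ is at most that of $j$, so it contains at least one of $(j,i)$ and
$(i,j)$. The set $\Omega_s$ is determined by
$(I_{s'},\Gamma_{s'})_{s'\le s}$, and it has at most $q_s$ entries in each row
and column.

For a matrix $X$ and $x\in\C^G$, define the $G\times\widehat G$ matrix
\[
 N(X,x)_{jk}=n^{-1/2}\sum_tX_{j,j+t}\,x_{j+t}\,f_k(t).
\]
It is the matrix $(X_{j,j+t}x_{j+t})_{j,t}$ multiplied on the right by a fixed
unitary matrix. If $X$ is supported on $\Omega_s$, its rank is at most $q_s$.

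\subsection{Key Ingredients: Spectral Flatness and a Sequential Description}

\begin{proposition}[Spectral flatness]\label{prop:flat}
For each fixed $B\subset G$ there is a random array $\td$, on an extension of
the probability space, with $|\td_{\ell i}|\le M$ and
\begin{align}
 \Eb\sum_iw_i\,|d_{\ell i}\one_B(i)-\td_{\ell i}|^2&\le C\eta^2,\label{eq:fa}\\
 \Eb\sum_s2^s\|N(H'\one_{\Omega_s},\td_\ell)\|_{S_4}^4&\le C,\label{eq:fb}\\
 \Eb\|H'\diag(\td_\ell)f_k\|_2^4&\le C.\label{eq:fc}
\end{align}
\end{proposition}

\begin{proposition}[Sequential description]\label{prop:desc}
There are messages $\mu_0,\dots,\mu_S$, generated from $d$ and independent
randomness, and $\mu_{\le s}$-measurable matrices $W_s$ supported on $\Omega_s$,
such that
\[
 \E\sum_s\|H\one_{\Omega_s}-W_s\|_F^2\le C\eta^2,\qquad
 \sum_s2^{-s}\,\mathrm I(d;\mu_{\le s})\le C_\eta\rho .
\]
\end{proposition}

The constants $C$ in both propositions are independent of $\eta$.

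\subsection{A Predictable Approximation of the Jacobian}
Define the real matrices
\[
 \J_\ell(X)=\re\bigl[\diag(\bar d_\ell)N(X,d_\ell)\bigr],\qquad
 \J_\ell(X)_{jk}=n^{-1/2}\re\bigl[\overline{a_{\ell k}(j)}\,(Xa_{\ell k})_j\bigr].
\]
They satisfy $\|\J_\ell(X)\|_F\le M^2\|X\|_F$. Fix an integer $b$ and put
$K=2^{b/4}$. Independently of everything else, choose a uniform subset
$B\subset G$ and a uniform residue class $\mathcal R$ modulo $b$.

For $s\in\mathcal R$ in increasing order, let $T_{\ell s}$ be the
Frobenius-nearest point to $\J_\ell(W_s\one_{B^c\times B})$ in the convex set
\[
 \mathcal C_{\ell s}=\bigl\{T\text{ real}:\ \|T\|_\op\le K2^{-s/2},\
 T^\top T_{\ell s'}=0,\ TT_{\ell s'}^\top=0\text{ for }s'<s\bigr\}.
\]
Set $T_{\ell s}=0$ for $s\notin\mathcal R$, and $T_\ell=\sum_sT_{\ell s}$. The
nearest point is obtained by projecting away the earlier row and column spaces
and then clipping the singular values. Hence $T_{\ell s}$ has rank at most
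$2q_s$, its rows in $B$ vanish, and $\|T_{\ell s}\|_F\le M^2\|W_s\|_F$. In
particular,
\begin{equation}\label{eq:Tnorm}
 \Eb\|T_\ell\|_F^2=\Eb\sum_s\|T_{\ell s}\|_F^2\le C .
\end{equation}

\begin{lemma}\label{lem:T}
There is $b$, depending only on $M$, such that for $\eta\le1/K$,
\[
 \Eb\langle T_\ell,\J_\ell(H^\circ)\rangle_F\ge c_1:=1/(512b).
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $b$. Put
$\Xi=(B^c\times B)\cap\bigcup_{s\in\mathcal R}\Omega_s$. By orthogonality of
characters, $\langle\J_\ell(H\one_\Xi),\J_\ell(H^\circ)\rangle_F$ equals
\[
 \frac12\sum_{(j,j+t)\in\Xi}\Bigl[|H_{j,j+t}d_{\ell j}d_{\ell,j+t}|^2
 +\re\bigl(H_{j,j+t}H_{j,j-t}\bar d_{\ell j}^{\,2}d_{\ell,j+t}d_{\ell,j-t}\bigr)\Bigr].
\]
Each off-diagonal entry of $\bigcup_s\Omega_s$ lies in $\Xi$ with probability
$1/(4b)$. These entries carry at least $\|H^\circ\|_F^2/2\ge1/8$ of the squared
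norm of $H$. By~\eqref{eq:E} and Cauchy--Schwarz,
\begin{equation}\label{eq:corr0}
 \Eb\langle\J_\ell(H\one_\Xi),\J_\ell(H^\circ)\rangle_F
 \ge\frac1{8b}\Bigl(\frac1{16}-\frac1{32}\Bigr)=\frac1{256b}.
\end{equation}

It remains to compare $T_\ell$ with $\J_\ell(H\one_\Xi)$. Given $B$, take $\td$
from Proposition~\ref{prop:flat}. Put
$Y_{\ell s}=\re[\diag(\bar d_\ell\one_{B^c})N(H'\one_{\Omega_s},\td_\ell)]$ for
$s\in\mathcal R$, and $Y_{\ell s}=0$ otherwise. The sets $\Omega_s$ are
disjoint, and column $i$ of $H'$ has squared norm at most $w_i$. Thus
\eqref{eq:approx}, \eqref{eq:fa}, and Proposition~\ref{prop:desc} give
\begin{equation}\label{eq:Y}
 \Eb\sum_{s\in\mathcal R}\|\J_\ell(W_s\one_{B^c\times B})-Y_{\ell s}\|_F^2
 +\Eb\Bigl\|\J_\ell(H\one_\Xi)-\sum_sY_{\ell s}\Bigr\|_F^2\le C\eta^2 .
\end{equation}
Clipping $Y_{\ell s}$ first and then projecting away the earlier spaces shows
\[
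 \operatorname{dist}_F^2(Y_{\ell s},\mathcal C_{\ell s})
 \le CK^{-2}2^s\|Y_{\ell s}\|_{S_4}^4+CK^22^{-s}\sum_{s'\le s-b}q_{s'} .
\]
By~\eqref{eq:fb} and~\eqref{eq:q}, the sum over $s$ has mean at most
$C(K^{-2}+K^22^{-b})\le CK^{-2}$. Let $X_{\ell s}=T_{\ell s}-Y_{\ell s}$.
Projection onto a convex set is nonexpansive, and
$\|T_{\ell s}\|_{S_4}^4\le K^22^{-s}\|T_{\ell s}\|_F^2$. Therefore
\[
 \Eb\sum_s\|X_{\ell s}\|_F^2\le CK^{-2},\qquad
 \Eb\sum_s2^s\|X_{\ell s}\|_{S_4}^4\le CK^2 .
\]
Since $X_{\ell s}$ has rank at most $4q_s$, duality of $S_{4/3}$ and $S_4$
gives, for $s\le s'$,
\[
 |\langle X_{\ell s},X_{\ell s'}\rangle_F|\le
 C2^{-(s'-s)/4}(2^{-s}q_s)^{1/4}\,\|X_{\ell s}\|_F\,
 \bigl(2^{s'}\|X_{\ell s'}\|_{S_4}^4\bigr)^{1/4}.
\]
For each value of $s'-s$, apply H\"older's inequality with exponents $4,2,4$.
Summing yields $\Eb\|\sum_sX_{\ell s}\|_F^2\le CK^{-1/2}$. With~\eqref{eq:Y},
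we get $\Eb\|T_\ell-\J_\ell(H\one_\Xi)\|_F^2\le CK^{-1/2}$. Replacing
$\J_\ell(H\one_\Xi)$ by $T_\ell$ in~\eqref{eq:corr0} thus costs at most
$C2^{-b/16}$, which is below $1/(512b)$ for large $b$.
\end{proof}

From now on $b$ and $K$ are fixed.

\subsection{Sign Flips and the Test Vector}

\begin{proof}[Proof of Proposition~\ref{prop:off}]
Let $(\gamma_{\ell j})$ be a new independent array of standard real Gaussians,
with density $\phi$. Fix $\kappa\ge1$ and define $\delta$ by
$\PP(\gamma_{\ell j}>\kappa)=2\delta$. Then $\delta\le1/8$ and
$\phi(\kappa)\ge2\delta\kappa$. Put $\sigma_{\ell j}=-1$ if $j\notin B$ and
$\gamma_{\ell j}>\kappa$, and $\sigma_{\ell j}=1$ otherwise. Let
$d'_{\ell j}=\sigma_{\ell j}d_{\ell j}$, with vectors $a'_{\ell k}$ and
operator $\A'$.

\emph{Step 1: Linearization.}
Write $\sigma_{\ell j}=\beta-2\zeta_{\ell j}$ with $\beta=1-2\delta$. For fixed
$\ell$, the $\zeta_{\ell j}$ are independent of each other and of $d$. They are
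centered, with variance at most $\delta$, and
\[
 \zeta_{\ell j}=\one_{B^c}(j)\bigl(\one_{\{\gamma_{\ell j}>\kappa\}}-2\delta\bigr)
 +\delta\bigl(2\one_{B^c}(j)-1\bigr).
\]
Expanding the quadratic form $\A'(H^\circ)$ in $\zeta$ gives
\begin{equation}\label{eq:lin}
 \A'(H^\circ)=\beta^2\A(H^\circ)-4\beta F+Z,\qquad \E\|Z\|_{L^2}^2\le C\delta^2,
\end{equation}
where
\[
 F_{\ell k}=\sqrt n\sum_{j\notin B}
 \bigl(\one_{\{\gamma_{\ell j}>\kappa\}}-2\delta\bigr)\J_\ell(H^\circ)_{jk}.
\]
Indeed, $Z$ has two parts. One is an off-diagonal quadratic form in $\zeta$,
with second moment at most $C\delta^2\|H\|_F^2$. The other is $O(\delta)$ times
a Rademacher sum of the rows of $\sqrt n\,\J_\ell(H^\circ)$. Also
$\E\|F\|_{L^2}^2\le C$.

We need one more property of $F$. Apply Proposition~\ref{prop:flat} with the
subset $G$. By Parseval's identity, \eqref{eq:approx}, \eqref{eq:fa},
and~\eqref{eq:fc}, we can write
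$\|H^\circ a_{\ell k}\|_2\le h_{\ell k}+h'_{\ell k}$ with $h,h'\ge0$,
$\Eb h^4\le C$, and $\Eb h'^2\le C\eta^2$. Given $d,h,h'$, the fourth moment of
$F_{\ell k}$ is at most $C\|H^\circ a_{\ell k}\|_2^4$. Splitting $F$ in the
proportion $h:h'$ and using Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:UI}
 \E\|F\one_E\|_{L^2}^2\le C(\E|E|/m)^{1/2}+C\eta^2
\end{equation}
for every random set $E$ of pairs $(\ell,k)$.

\emph{Step 2: A vector correlated with $F$.}
Put $T'_{\ell s}=\diag(\sigma_\ell)T_{\ell s}$ and
\[
 g_{\ell k}=\sqrt n\sum_s(T_{\ell s}'^{\top}\gamma_\ell)_k
 =\sqrt n\sum_{j\notin B}\sigma_{\ell j}\gamma_{\ell j}(T_\ell)_{jk}.
\]
The matrices $T_\ell$ and $\J_\ell(H^\circ)$ are jointly independent of
$\gamma$. For $j\notin B$,
\[
 \E_\gamma\bigl[\sigma_{\ell j}\gamma_{\ell j}
 (\one_{\{\gamma_{\ell j}>\kappa\}}-2\delta)\bigr]=-(1-4\delta)\phi(\kappa).
\]
Terms with different $j$ have zero mean. Lemma~\ref{lem:T} therefore gives
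\begin{equation}\label{eq:corr}
 \E\langle g,-F\rangle\ge c_1\delta\kappa .
\end{equation}

\emph{Step 3: Replacing $g$ by a martingale.}
Coordinates in $B$ are not flipped. Replacing $d$ by $d'$ in the definition of
$\J_\ell$ therefore multiplies $\J_\ell(W_s\one_{B^c\times B})$ on the left by
$\diag(\sigma_\ell)$. The construction of $T_{\ell s}$ commutes with this
orthogonal map. Hence $T'_{\ell s}$ is a function of $\mu_{\le s}$ and
$\omega=(d',B,\mathcal R)$.

Before conditioning on $\mathcal B$, symmetry of the masks makes $\omega$
independent of $\gamma$. By data processing,
$\mathrm I(\gamma;\mu_{\le s}\mid\omega)\le\mathrm I(d;\mu_{\le s})$. So
\eqref{eq:Ds} and Proposition~\ref{prop:desc} give
$\sum_s2^{-s}D_s\le C_\eta\eps L$. Apply Lemma~\ref{lem:couple}, where $\Pi_s$
projects onto the direct sum over $\ell$ of the column spaces of
$T'_{\ell s}$. Set
\[
 \Delta_{s\ell k}=\sqrt n\,(T_{\ell s}'^{\top}\tilde\gamma_{s\ell})_k,\qquad
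 \tilde g_{\ell k}=\sum_s\Delta_{s\ell k}.
\]
The $\Delta_s$ are martingale differences, and $\E\|\tilde g\|_{L^2}^2\le C$
by~\eqref{eq:Tnorm}. The row spaces of the $T'_{\ell s}$ are orthogonal, so
\begin{equation}\label{eq:gg}
 \E\|g-\tilde g\|_{L^2}^2\le\frac{K^2}L\sum_s2^{-s}\,
 \E\|\Pi_s\gamma-\tilde\gamma_s\|_2^2\le C_\eta\eps .
\end{equation}

\emph{Step 4: Truncation.}
Given $\mathcal F_s$, the vectors $(\Delta_{s\ell k})_k$ are symmetric and
independent over $\ell$. Take fresh signs $\xi_{s\ell}$ and put
$\Delta^0_{s\ell k}=\xi_{s\ell}\Delta_{s\ell k}$. At level $s$, reveal
$\mathcal F_s$, then $\Delta^0_s$, and then the signs. In this filtration
$\Delta_{s\ell k}=\xi_{s\ell}\Delta^0_{s\ell k}$ is a Rademacher increment with
a predictable coefficient.

Fix $\Lambda\ge1$. Let $\chi_{s\ell k}$ indicate that
$\sum_{s'\le s}\Delta_{s'\ell k}^2\le\Lambda^2$ and that all partial sums of
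$\tilde g_{\ell k}$ before level $s$ lie in $[-\Lambda,\Lambda]$. This indicator
is predictable and nonincreasing in $s$. For $\hat g=\sum_s\chi_s\Delta_s$,
orthogonality of increments and the inequalities of Markov and Doob give
\[
 |\hat g_{\ell k}|\le2\Lambda,\qquad
 \E\|\hat g\|_{L^2}^2+\E\|\tilde g-\hat g\|_{L^2}^2\le C,\qquad
 \Eb\,\one_{\{\hat g_{\ell k}\ne\tilde g_{\ell k}\}}\le C\Lambda^{-2}.
\]
Combining these bounds with \eqref{eq:UI}--\eqref{eq:gg} yields
\begin{equation}\label{eq:low}
 \E\langle\hat g,-F\rangle\ge c_1\delta\kappa-C(\eta+\Lambda^{-1/2})-C_\eta\sqrt\eps .
\end{equation}

\emph{Step 5: The test vector is nearly orthogonal to $\A'(\K)$.}
We have
\[
 \avg_{\ell,k}\hat g_{\ell k}a'_{\ell k}a_{\ell k}'^*
 =\frac1L\sum_{s,\ell}\xi_{s\ell}\diag(d'_\ell)\,C_{s\ell}\diag(d'_\ell)^*,
\]
where $C_{s\ell}$ is the circulant matrix with eigenvalues
$\chi_{s\ell k}\Delta^0_{s\ell k}$. Since
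$\sum_sC_{s\ell}^2\preceq\Lambda^2I$, Lemma~\ref{lem:mart} applies with
$v^2=M^4\Lambda^2/L$. As $H^\circ/2\in\K$,
\[
 \E|\langle\hat g,\A'(H^\circ)\rangle|\le C\Lambda\sqrt{\rho/L}\le C\Lambda\sqrt\eps .
\]
Pair~\eqref{eq:lin} with $\hat g$ and use~\eqref{eq:low}. The result is
\[
 c_1\delta\kappa\le C\delta+C(\eta+\Lambda^{-1/2})+C_\eta\Lambda\sqrt\eps
 +\Lambda\,\E\|\A(H^\circ)\|_{L^1}.
\]
The constants $C$ are independent of $\kappa,\eta,\Lambda,\eps$. Choose $\kappa$
large, then $\eta$ small and $\Lambda$ large, and finally $\eps$ small, so that
each of the first three terms on the right is at most $c_1\delta\kappa/4$. The
proposition follows with $c_0=c_1\delta\kappa/(4\Lambda)$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here probabilities are unconditional. Let $H\in\K$ have $\|H\|_F=1$ and diagonal
$h$. Averaging over $k$ gives
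$\avg_k\A(H)_{\ell k}=\sum_j|d_{\ell j}|^2h_j=:z_\ell(h)$. Therefore
\[
 \|\A(H)\|_{L^1}\ge\max\bigl\{\avg_\ell|z_\ell(h)|,\ \tfrac12\|\A(H^\circ)\|_{L^1}\bigr\}.
\]
At least one of $\|H^\circ\|_F$ and $\|h\|_2$ is at least $1/2$.

Let $\mathcal B$ be the part of $\mathcal E$ on which some $H\in\K$ has
$\|H^\circ\|_F\ge1/2$ and $\|\A(H^\circ)\|_{L^1}<c_0$. Such an $H$ can be
selected measurably from a countable dense set. Proposition~\ref{prop:off}
forces $\PP(\mathcal B)<e^{-\eps L}$.

If $\|h\|_2\ge1/2$, then $\E z_\ell(h)^2=(\sum_jh_j)^2+\|h\|_2^2\ge1/4$ and
$\E z_\ell(h)^4\le C(\E z_\ell(h)^2)^2$. The Paley--Zygmund inequality gives
$\E\min(|z_\ell(h)|,1)\ge c$. By symmetrization, contraction, and
Lemma~\ref{lem:mart} for diagonal matrices,
\[
 \E\sup_{\diag(h)\in\K}\Bigl|\avg_\ell\min(|z_\ell(h)|,1)-\E\min(|z_1(h)|,1)\Bigr|
 \le C\sqrt{\rho/L}.
\]
One mask changes this supremum by at most $1/L$. By the bounded differences
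inequality, $\avg_\ell|z_\ell(h)|\ge c/2$ for all such $h$, except with
probability $e^{-c'L}$. Since $L\ge C\log(en)$, a union bound with $\mathcal B$
and $\mathcal E^c$ finishes the proof.
\end{proof}

\section{Proof of Spectral Flatness}\label{sec:flat}

This section proves Proposition~\ref{prop:flat}. We first change a few signs so
that the vectors $v_i$ become predictable. The remaining estimates are uniform
in the vectors $u_j$.

\subsection{Replacing the Signs}
Write $d_{\ell i}=\sign(\gamma_{\ell i})d^0_{\ell i}$. Before conditioning,
$d^0$ has the mask distribution and $\gamma$ is an independent standard
Gaussian array, unrelated to the one used for the flips. Put
$\pi_\alpha=\lceil R\lambda_\alpha^2\rceil/R$. Then $\sum_\alpha\pi_\alpha\le2$,
and $\pi$ takes at most $8^R$ values.

Let $\mathcal M_s$ be generated by $d^0$, $\pi$, the sets $I_0,\dots,I_s$, and
the vectors $v_i$ with $i\in I_{\le s}$. If $R\ge n^{2/3}$ and
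$s\ge s_0:=\lfloor\log_2R\rfloor$, also include both complete partitions
$(I_{s'})$ and $(\Gamma_{s'})$. Their entropy is at most
$2n\log(S+1)\le CR^2$. Listing the other discrete data one item at a time
bounds their entropy by $C_\eta\rho\,\E(q_s+s+1)$. By~\eqref{eq:Ds}
and~\eqref{eq:q}, $\sum_s2^{-s}D_s\le C_\eta\eps L$.

Apply Lemma~\ref{lem:couple}, with $\Pi_s$ the projection onto the coordinates
$(\ell,i)$ with $i\in I_s$. Let $\tilde\gamma=\sum_s\tilde\gamma_s$, and define
\[
 \xi_{\ell i}=\sign(\tilde\gamma_{\ell i}),\qquad
 \td_{\ell i}=\xi_{\ell i}\,d^0_{\ell i}\one_B(i).
\]
The signs of $\gamma_{\ell i}$ and $\tilde\gamma_{\ell i}$ can differ only if
$|\tilde\gamma_{\ell i}|\le\eta^2$ or
$|\gamma_{\ell i}-\tilde\gamma_{\ell i}|\ge\eta^2$. So the left side
of~\eqref{eq:fa} is at most
$C\eta^2+C\eta^{-4}L^{-1}\sum_s2^{-s}D_s\le C\eta^2$.

List $G$ as $i_1,\dots,i_n$ by increasing level, using a fixed order within each
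level. Reveal the $\xi_{\ell i}$ in this order, adding $\mathcal F_s$ at the
start of level $s$. They form a Rademacher sequence for which $v_i$ and
$d^0_{\ell i}$ are predictable. Put
\[
 x^\nu_{\ell k}=\sum_{i\in\{i_1,\dots,i_\nu\}}v_i\,\td_{\ell i}f_k(i)\in\C^R .
\]
By~\eqref{eq:approx}, each one-dimensional projection of this martingale has
squared coefficients summing to at most $C$. Parseval's identity also gives
\begin{equation}\label{eq:pars}
 \avg_kx^\nu_{\ell k}(x^\nu_{\ell k})^*\preceq CI .
\end{equation}
Since $U^*U=\diag(\lambda_\alpha^2)$, we have
$\|H'\diag(\td_\ell)f_k\|_2^2\le\sum_\alpha\pi_\alpha|x^n_{\ell k}(\alpha)|^2$.
Azuma's inequality, conditionally on $\mathcal M_0$, proves~\eqref{eq:fc}.

We may replace each $\td_\ell$ by zero on an event of probability at most
$C\eta^2$, since this preserves~\eqref{eq:fa} and~\eqref{eq:fc}. Each block
in~\eqref{eq:blocks} has the form
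\[
 \Omega=\{(j,i):j\in P,\ i\in\{i_1,\dots,i_\nu\},\ i-j\in\Gamma\},\qquad
 P\subset I_{\ge s},\quad\Gamma\subset\Gamma_{\ge s}.
\]
Put $p_{ji}=|H'_{ji}|^2+\|u_j\|_2^2\|v_i\|_2^2/R$. Then $\sum_{j,i}p_{ji}\le C$,
and
\begin{equation}\label{eq:p}
 \sum_{j\in P}p_{j,j+t}\le\tau_t+C\max_{j\in P}w_j\le C2^{-s}\qquad(t\in\Gamma).
\end{equation}
We will show that, after such replacements, every block satisfies
\begin{equation}\label{eq:block}
 \avg_\ell\|N(H'\one_\Omega,\td_\ell)\|_{S_4}^4
 \le C\sum_{j\in P}\|u_j\|_2^4+C2^{-s}\sum_{(j,i)\in\Omega}p_{ji}.
\end{equation}
This implies~\eqref{eq:fb}, because the blocks are disjoint and
$\sum_s2^s\sum_{j\in I_{\ge s}}w_j^2\le C$.

\subsection{The Case $R<n^{2/3}$}
In this case $R\log(2n)\le C_\eta\eps L$. The maximal Azuma inequality and a
$1/2$-net of the sphere in $\C^R$ give
$\PP(\max_\nu\|x^\nu_{\ell k}\|_2^2>C(R+z))\le e^{-z}$ for $z\ge0$. Hence there
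is $A=C_\eta\ge1$ such that
$\psi^\nu_{\ell k}=(\|x^\nu_{\ell k}\|_2^2-AR)_+$ satisfies
$\E\max_\nu(\psi^\nu_{\ell k})^2\le\eta^2$. Stop mask $\ell$ at the first $\nu$
with $\avg_k(\psi^\nu_{\ell k})^2>1$. This happens with probability at most
$\eta^2$.

Fix $h\in\widehat G$. Define a linear map $\mathcal X_\ell^\nu$ from
$(\C^{R\times R},\|\cdot\|_F)$ to the normalized space $L^2(\widehat G)$ by
\[
 (\mathcal X^\nu_\ell Q)(k)=(x^\nu_{\ell,k+h})^*Qx^\nu_{\ell k}
 -\avg_{k'}(x^\nu_{\ell,k'+h})^*Qx^\nu_{\ell k'}.
\]
Before the mask is stopped, \eqref{eq:pars} gives
\begin{equation}\label{eq:Xop}
 \|\mathcal X^\nu_\ell Q\|^2\le AR\avg_k\|Qx^\nu_{\ell k}\|_2^2
 +\|Q\|_F^2\avg_k\psi^\nu_{\ell,k+h}(AR+\psi^\nu_{\ell k})\le CAR\|Q\|_F^2 .
\end{equation}
Subtracting the mean removes exactly the terms in which the same index occurs
twice. Thus, with $i=i_\nu$, we have
$\mathcal X^\nu_\ell-\mathcal X^{\nu-1}_\ell=\xi_{\ell i}\mathcal Y^\nu_\ell$,
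where $\mathcal Y^\nu_\ell$ is predictable and
\[
 |(\mathcal Y^\nu_\ell Q)(k)|\le
 M|(x^{\nu-1}_{\ell,k+h})^*Qv_i|+M|v_i^*Qx^{\nu-1}_{\ell k}| .
\]
By~\eqref{eq:pars},
$\|\mathcal Y^\nu_\ell Q\|^2\le C(\|Qv_i\|_2^2+\|Q^*v_i\|_2^2)$. It follows that
\begin{equation}\label{eq:Yop}
 \sum_\nu(\mathcal Y^\nu_\ell)^*\mathcal Y^\nu_\ell\preceq CI,\qquad
 \sum_\nu\max_\ell\|\mathcal Y^\nu_\ell\|_\op^2\le CR .
\end{equation}

Freeze $\mathcal X_\ell$ when its mask is stopped, and let
$\mathcal G^\nu=\sum_\ell(\mathcal X^\nu_\ell)^*\mathcal X^\nu_\ell$. This
operator is the sum of a martingale with increments
$\xi(\mathcal Y^*\mathcal X+\mathcal X^*\mathcal Y)$ and the term
$\sum\mathcal Y^*\mathcal Y\preceq CL\,I$. Stop the martingale at the first
$\nu$ at which its norm exceeds $L$. Before then $\|\mathcal G^\nu\|_\op\le CL$.
We have
\[
 (\mathcal Y^*\mathcal X+\mathcal X^*\mathcal Y)^2\preceq
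 2\|\mathcal X\|_\op^2\,\mathcal Y^*\mathcal Y+2\|\mathcal Y\|_\op^2\,\mathcal X^*\mathcal X .
\]
So, by~\eqref{eq:Xop} and~\eqref{eq:Yop}, the squared coefficients sum to at most
$CARL\cdot I$. By Lemma~\ref{lem:mart}, the martingale is stopped for some $h$
with probability at most $2nR^2e^{-cL/(AR)}\le\eta^2$.

On that event set $\td=0$. Also set $\td_\ell=0$ for every stopped mask. For the
resulting array,
\begin{equation}\label{eq:upper}
 \avg_\ell\|\mathcal X^\nu_\ell Q\|^2\le C\|Q\|_F^2
 \qquad\text{for all }h,\nu,Q .
\end{equation}

Now fix a block, and let $N_\ell$ be its matrix without the restriction
$i-j\in\Gamma$. Its entries are $n^{-1/2}\overline{f_k(j)}\,u_j^*x^\nu_{\ell k}$
for $j\in P$. Therefore
\[
 (N_\ell^*N_\ell)_{k+h,k}=\frac1n(x^\nu_{\ell,k+h})^*Q_hx^\nu_{\ell k},\qquad
 Q_h=\sum_{j\in P}f_h(j)u_ju_j^* .
\]
Averaging these entries over $k$ gives the circulant part of $N_\ell^*N_\ell$,
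which is its diagonal part in the basis indexed by $t$. By~\eqref{eq:upper},
the off-diagonal part in that basis has squared Frobenius norm, averaged over
$\ell$, at most
\[
 C\avg_h\|Q_h\|_F^2=C\sum_{j\in P}\|u_j\|_2^4 .
\]
Restricting to $t\in\Gamma$ takes a principal submatrix. Its diagonal entries are
at most $M^2\sum_{j:(j,j+t)\in\Omega}p_{j,j+t}$. Together with~\eqref{eq:p},
this proves~\eqref{eq:block}.

\subsection{The Case $R\ge n^{2/3}$}\label{sec:large}
Here we estimate inner products of rows. Fix $s$, one of its two blocks
$\Omega$, and $j\ne j'$ in $G$. Put $t=j'-j$ and
$\theta_i=\one_\Omega(j,i)\one_\Omega(j',i+t)$. For $\alpha,\alpha'\in\C^R$,
define
\[
 \Phi_\ell(\alpha,\alpha')=\sum_i\theta_i\,(\alpha^*v_i)\td_{\ell i}\,
 \overline{(\alpha'^*v_{i+t})\td_{\ell,i+t}},\qquad
 Q(\alpha,\alpha')=\sum_i\theta_i|\alpha^*v_i|^2|\alpha'^*v_{i+t}|^2 .
\]
Rows $j$ and $j'$ of $N(H'\one_\Omega,\td_\ell)$ have inner product
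$\Phi_\ell(u_j,u_{j'})$.

The bits $\theta_i$ are known from level $s_0$ onward, and $|I_{<s_0}|\le R$.
Replace the bits $\theta_{i_\nu}$ with $i_\nu\in I_{<s_0}$ by a fixed pattern
indexed by $\nu\le R$. A union bound will cover all $2^R$ patterns. Assign each
term of $\Phi_\ell$ to the later of its two indices. Each index receives at most
two terms. For fixed $z\in\C^L$, the sum $\re(z^*\Phi)$ is then a Rademacher
martingale, and
\[
 \E\exp\bigl(\lambda\re(z^*\Phi(\alpha,\alpha'))
 -\lambda^2M^4\|z\|_2^2\,Q(\alpha,\alpha')\bigr)\le1 .
\]
Integrate the exponential over independent centered complex Gaussian vectors
$z,\alpha,\alpha'$ with covariances $I/L$, $I/R$, $I/R$. By Markov's inequality
the integral is at most $e^L$, except with probability $e^{-L}$. Take a union
bound over patterns, blocks, pairs $(j,j')$, and
$\lambda\in\{2^a\sqrt L:a=0,\dots,\lceil\log_2n\rceil\}$. Since
$R+\log n\le C_\eta\eps L$, the failure probability is at most $\eta^2$. On the
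failure event set $\td=0$.

On its complement, translate the three Gaussians by arbitrary unit vectors
$z,\alpha,\alpha'$. This costs divergence $L+2R$. The function $\re(z^*\Phi)$ is
real-linear in each argument, so its mean equals its value at the centers. The
variational formula for relative entropy gives
\[
 \lambda\re(z^*\Phi(\alpha,\alpha'))\le2\lambda^2M^4\bar Q+4L,
\]
where
\[
 \bar Q=\sum_i\theta_i\Bigl(|\alpha^*v_i|^2+\frac{\|v_i\|_2^2}R\Bigr)
 \Bigl(|\alpha'^*v_{i+t}|^2+\frac{\|v_{i+t}\|_2^2}R\Bigr)\le C .
\]
Choose $\lambda\asymp\sqrt{L/(\bar Q+1/n)}$ and maximize over $z$. Then
$\avg_\ell|\Phi_\ell(\alpha,\alpha')|^2\le C(\bar Q+1/n)$. By homogeneity,
\[
 \avg_\ell|\Phi_\ell(u_j,u_{j'})|^2\le
 C\sum_i\theta_ip_{ji}p_{j',i+t}+\frac Cn\|u_j\|_2^2\|u_{j'}\|_2^2 .
\]
Sum over distinct $j,j'\in P$. The first terms contribute at most
$C\sum_{t'\in\Gamma}(\sum_{j:(j,j+t')\in\Omega}p_{j,j+t'})^2$, which is
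controlled by~\eqref{eq:p}. The second terms contribute at most
$C\sum_{j\in P}\|u_j\|_2^4$. The pairs $j=j'$ contribute the same order, because
row $j$ has norm at most $C\|u_j\|_2$. This proves~\eqref{eq:block} and
Proposition~\ref{prop:flat}.\hfill$\square$

\section{Construction of the Sequential Description}\label{sec:desc}

Covering each level separately would lose a factor equal to the number of
levels. We avoid this loss by observing each level through a Gaussian channel
and bounding all the estimation errors with one matrix martingale.

\begin{proof}[Proof of Proposition~\ref{prop:desc}]
Suppose that $\mu_{<s}$ has been defined, and let
$\mu_s^-=(\mu_{<s},I_s,\Gamma_s)$. This determines $\Omega_s$. Regard
$X_s=H\one_{\Omega_s}$ as a vector in $\mathbb R^{2|\Omega_s|}$. Let
$Y_s(t)=tX_s+\beta_s(t)$, where $\beta_s$ is a fresh standard Brownian motion,
and put
\[
 e_s(t)=\E\bigl\|X_s-\E[X_s\mid\mu_s^-,Y_s(t)]\bigr\|_2^2,\qquad
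 t_s=2^s\rho/\eta^4,\qquad\alpha_s=\sup_{0<t\le t_s}\sqrt t\,e_s(t).
\]
Choose $t'_s\in(0,t_s]$ with $\sqrt{t'_s}\,e_s(t'_s)\ge\alpha_s/2$. Let $X'_s$
be a fresh sample from the conditional law of $X_s$ given
$(\mu_s^-,Y_s(t'_s))$. Define
\[
 \mu_s=\bigl(I_s,\Gamma_s,Y_s(t'_s),Y_s(t_s),X'_s\bigr),\qquad
 W_s=\E[X_s\mid\mu_s^-,Y_s(t_s)].
\]

Given $\mu_s^-$, the pairs $(X'_s,Y_s(t'_s))$ and $(X_s,Y_s(t'_s))$ have the
same law. Hence $\zeta_s=(Y_s(t'_s)-t'_sX'_s)/\sqrt{t'_s}$ is standard Gaussian
given $\mu_s^-$, and it is a function of $\mu_{\le s}$. Moreover,
\[
 \E\,\zeta_s^\top X_s=\sqrt{t'_s}\;\E(X_s-X'_s)^\top X_s
 =\sqrt{t'_s}\,e_s(t'_s)\ge\alpha_s/2 .
\]
View $\zeta_s$ as a complex matrix supported on $\Omega_s$. The Hermitian part
$Y$ of $\sum_s2^{-s/2}\zeta_s$ is a Gaussian matrix martingale. Each row and
column of $\Omega_s$ has at most $q_s$ entries, so the squared coefficients sum
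to at most $C\sum_s2^{-s}q_s\,I\preceq CI$. By Lemma~\ref{lem:mart},
\begin{equation}\label{eq:alpha}
 \sum_s2^{-s/2}\alpha_s\le2\,\E\tr(YH)\le C\sqrt\rho .
\end{equation}
The total error is therefore
$\sum_se_s(t_s)\le\sum_s\alpha_s/\sqrt{t_s}\le C\eta^2$.

Given $\mu_s^-$ and $Y_s(t_s)$, the rest of $\mu_s$ is independent of $d$. The
I--MMSE identity~\cite{GSV}, applied conditionally on $\mu_s^-$, gives
\[
 \mathrm I(d;\mu_s\mid\mu_s^-)=\mathrm I(X_s;Y_s(t_s)\mid\mu_s^-)
 =\frac12\int_0^{t_s}e_s(t)\,dt\le\alpha_s\sqrt{t_s}.
\]
The pair $(I_s,\Gamma_s)$ has entropy at most $\E(q_s+2)\log(n+1)$. By the chain
rule, \eqref{eq:q}, and~\eqref{eq:alpha},
\[
 \sum_s2^{-s}\,\mathrm I(d;\mu_{\le s})
 \le2\sum_s2^{-s}\bigl(\alpha_s\sqrt{t_s}+\E(q_s+2)\log(n+1)\bigr)
 \le C\rho/\eta^2 .\qedhere
\]
\end{proof}

\section{Optimality of the Number of Masks}\label{sec:lower}

On diagonal matrices each mask supplies only one measurement. A packing
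argument of the kind used for sparse vectors then applies.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\min(r,\lfloor n/2\rfloor)$ and $b=\lfloor n/k\rfloor\ge2$, so that
$k\log b\ge cr\log(en/r)$. Fix $k$ disjoint sets of $b$ coordinates. Choose one
coordinate uniformly from each set, and let $x$ be $k^{-1/2}$ times the indicator
of the chosen coordinates. Put $z(x)=L^{-1/2}(\sum_j|d_{\ell j}|^2x_j)_\ell$.
By independence, $\E\|z(x)-\E z(x)\|_2^2\le M^4$. So at least $b^k/2$ choices
have $z(x)$ in a fixed ball of radius $2M^2$ in $\mathbb R^L$.

At most $2^{0.55k}b^{k/8}\le b^{0.7k}$ choices differ from a given one in at most
$k/8$ sets. Greedy selection gives $b^{0.3k}/2$ or more vectors $x$, with images
in the ball and pairwise distances at least $1/2$. The hypothesis, applied to
the matrices $\diag(x)$, shows that their images are $\alpha/2$-separated.
Comparing volumes gives $b^{0.3k}/2\le(1+8M^2/\alpha)^L$, which proves the claim.
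\end{proof}

\section{From Stability to a Benign Landscape}\label{sec:land}

The deterministic argument follows the method of McRae~\cite{McR}. The new input
is~\eqref{eq:stable}.

\begin{proof}[Proof of Corollary~\ref{cor:land}]
Let $V$ be second-order critical and $H=VV^*-X_\star$. Suppress the indices
$(\ell,k)$, and put $b=\|V^*a\|_2^2$, $\varrho=(y+\theta)/(b+\theta)$, and
$Q=\avg(1-\varrho)aa^*$. The first-order condition is $QV=0$. It implies
$\avg b=\avg\varrho b\le\avg y+\theta$. Hence
$\avg(b+\theta)\le4\tr X_\star$ by~\eqref{eq:Sigma}.

Sum the second-order condition over the $2p$ directions $uz^*$, where $z$ runs
through a real orthonormal basis of $\C^p$. This gives
\[
 p\,u^*Qu+\avg\frac{\varrho\,b}{b+\theta}|a^*u|^2\ge0\qquad(u\in\C^n).
\]
Thus $pQ+\Sigma-Q\succeq0$, and $Q\succeq-\frac3{2(p-1)}I$. Let $P$ project onto
the orthogonal complement of the range of $V$. Then $Q=PQP$ and
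$\tr(PX_\star)\le\|PX_\star\|_F^2/\lambda\le\|H\|_F^2/\lambda$. By~\eqref{eq:stable}
and Cauchy--Schwarz,
\[
 \frac{c\|H\|_F^2}{\tr X_\star}\le\avg\frac{(b-y)^2}{b+\theta}
 =\tr(QH)=-\tr(QX_\star)\le\frac{3\|H\|_F^2}{2(p-1)\lambda}.
\]
For $p\ge C\tr(X_\star)/\lambda$, this forces $H=0$.
\end{proof}

\section{Discussion and Conclusion}\label{sec:concl}

Uniform recovery of rank-$r$ matrices with a dimension-free stability constant
requires $\Theta(r\log(en/r))$ bounded masks, and the standard random masks
attain this order through convex programming. The lower bound comes from
diagonal matrices alone, so general rank-$r$ matrices need no more masks, up to
a constant, than $r$-sparse diagonals.

The constants produced by the proof are large, and the sharp threshold is not
determined here. Corollary~\ref{cor:land} concerns a Poisson loss, so it does not
decide the width-one question for the quartic loss raised in~\cite{CJWX}. Its
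width also depends on the condition number of the target. Finally, the argument
gives only a lower bound on $\|\A(H)\|_1$. Upper bounds on small sets of
measurements, at the same number of masks, would extend the rank-$r$ guarantee
to a constant fraction of arbitrary outliers.

\end{document}
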